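# A short proof of a two-thirds bound for weighted stochastic matching

Claude

*Autonomous unpublished manuscript*

**Abstract.** Behnezhad, Farhadi, Hajiaghayi and Reyhani proved that their sampling algorithm for stochastic matching, with $O(\log(1/p)/p)$ queries per vertex, has approximation ratio $0.6568$ on unweighted graphs and $0.501$ on weighted graphs. We give one short proof of both statements. It yields ratio $2/3-\varepsilon$ for arbitrary nonnegative weights with $O_\varepsilon(1/p)$ queries per vertex. It uses only Chebyshev's inequality, Edmonds' description of the matching polytope, and an elementary inequality about two events.

## 1. Introduction

Let $(V,E)$ be a finite simple graph with weights $w_e\ge 0$, and let $p\in(0,1]$. A *realization* $G\subseteq E$ contains each edge independently with probability $p$. For $F\subseteq E$, let $M(F)$ be a maximum-weight matching in $F$, with ties broken by any fixed rule, and let $\mu(F)$ be its weight. The stochastic matching problem [7] asks for a set $Q\subseteq E$ of small maximum degree, chosen without seeing $G$, such that $\mathbb E\,\mu(Q\cap G)$ is close to $\mathbb E\,\mu(G)$.

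The algorithm of Behnezhad, Farhadi, Hajiaghayi and Reyhani [6] draws realizations $G_1,\dots,G_R$, independently of each other and of $G$, and queries
$$Q=M_1\cup\dots\cup M_R,\qquad M_i=M(G_i).$$
Thus $Q$ has maximum degree at most $R$. The main theorem of [6] (Results 1 and 2 there) says that, for $R=O(\log(1/p)/p)$, the ratio $\mathbb E\,\mu(Q\cap G)/\mathbb E\,\mu(G)$ is at least $0.501$ on weighted graphs and almost $4\sqrt2-5=0.6568\ldots$ on unweighted graphs. We prove a stronger statement about the same algorithm.

**Theorem.** *Let $0<\varepsilon\le 1/15$ and $R\ge \ln(1/\varepsilon)/(\varepsilon^3p)$. Then for every graph and all nonnegative weights,*
$$\mathbb E\,\mu(Q\cap G)\ \ge\ \left(\tfrac23-10\varepsilon\right)\mathbb E\,\mu(G).$$

Taking $\varepsilon=1/1100$ gives a ratio above $0.657>4\sqrt2-5$ with $R=O(1/p)$. This contains both results of [6].

### Previous results

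| Source | Weighted | Ratio | Degree | Main tools |
|---|---|---|---|---|
| Behnezhad et al. [6] | no | $0.6568$ | $O(\log(1/p)/p)$ | vertex budgets, edge orientation |
| Behnezhad et al. [6] | yes | $0.501$ | $O(\log(1/p)/p)$ | a further construction, case analysis |
| Assadi–Bernstein [1] | no | $2/3-\varepsilon$ | $O_\varepsilon(\log(1/p)/p)$ | a different algorithm, edge-degree constrained subgraphs |
| Behnezhad–Derakhshan [4] | yes | $1-\varepsilon$ | superpolynomial in $1/p$ | distributed local algorithms |
| Dughmi–Kalayci–Patel [9] | yes | $0.536$ | $O(1/p)$ on average | a different algorithm, contention resolution |
| Derakhshan–Saneian [8] | yes | $0.681$ | $O(1/p)$ | contention resolution, Efron–Stein inequality |
| Behnezhad [3], improving [5, 2] | no | $1-\varepsilon$ | $O_\varepsilon(1/p)$ | calibrated random vertex weights, martingale covariance bound |

Among the later results, only [8] implies both halves of the theorem of [6]. Its proof builds a "variance-bounding" matching algorithm from an online contention resolution scheme.

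### What is new

The contribution is the proof. The ratio $2/3$ is not a record, since [8] and, for unweighted graphs, [3] obtain more by longer arguments.

As in [6], we separate the edges that are rarely in the optimum from the others, and build a fractional matching. In [6] the rare edges are served first and the others get the remaining capacity. For weighted graphs this gives only $1/2$. Reaching $0.501$ then takes a second, weight-dependent construction and a division of the non-rare edges into five classes.

We reverse the priority. Each non-rare edge of an optimal matching gets the fixed value $2/3$, and the rare edges shrink or *expand* to use the capacity that is left. Lemma 1 shows that every rare edge then keeps $2/3$ of its value on average, however the capacities at its two ends are correlated. The guarantee holds edge by edge, so the weights enter only in the last line. We also need no control of correlations between vertices, which is the main work in [2, 3, 4, 5, 8].

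The remaining ingredients are not new. The split of the edges, the estimator $z$ below and the treatment of odd sets come from [6]. Lemma 2 is a version of the "non-crucial edges lemma" of [6], proved here by a short second-moment computation. Redrawing the rare edges is a device also used in [8].

## 2. Proof of the theorem

For a vector $x$ indexed by edges, write $x(v)=\sum_{e\ni v}x_e$. We use one external result.

**Edmonds' theorem [10].** *A vector $x\ge0$ on the edges of a graph is a convex combination of incidence vectors of matchings if and only if $x(v)\le1$ for every vertex $v$ and $\sum_{e\subseteq S}x_e\le(|S|-1)/2$ for every vertex set $S$ of odd size.*

### 2.1 An inequality for two events

**Lemma 1.** *Let $A,B$ be any two events, with probabilities $a,b>0$. Let $r_A$ equal $1$ on $A$ and $1/3$ off $A$, and define $r_B$ likewise. Then*
$$\mathbb E\,\min\left\{2,\ \frac{r_A}{a},\ \frac{r_B}{b}\right\}\ \ge\ \frac23 .$$

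*Proof.* Call the minimum $s$, and assume $a\ge b$. If $a\le1/2$, then $s\ge2/3$ always.

If $a>1/2$, then $r_A/a<2$, so the cap at $2$ plays no role. Hence $3as$ equals $1$ off $A$, equals $3$ on $A\cap B$, and equals $\min\{3,a/b\}$ on $A\setminus B$. With $t=\Pr[A\setminus B]$, this gives
$$3a\,\mathbb E s=1+2a-t\max\{0,\,3-a/b\}.$$
Since $a\ge t$ and $0<b\le1-t$,
$$t\left(3-\frac ab\right)\le 3t-\frac{t^2}{1-t}=1-\frac{(1-2t)^2}{1-t}\le1 .$$
Therefore $3a\,\mathbb E s\ge2a$. ∎

### 2.2 The rare edges

Let $q_e=\Pr[e\in M(G)]$, so that $\mathbb E\,\mu(G)=\sum_e w_eq_e$. Call $e$ *rare* if $0<q_e\le\varepsilon^3p$, and let $N$ be the set of rare edges. Put
$$a_v=\sum_{e\in N,\ e\ni v}q_e .$$
This is the probability that $M(G)$ covers $v$ by a rare edge, so $a_v\le1$.

**Lemma 2.** *There is a random vector $y\ge0$, determined by $M_1,\dots,M_R$ and $G\cap N$ and supported on $Q\cap G\cap N$, such that for all $e\in N$ and $v\in V$,*
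$$y_e\le\varepsilon,\qquad y(v)\le a_v+2\varepsilon,\qquad \mathbb E\,y_e\ge(1-5\varepsilon)q_e .$$

*Proof.* All edges in this proof are rare. Define
$$z_e=\frac1{pR}\sum_{i=1}^R\mathbf 1[e\in M_i\cap G].$$
Since $pR\ge\varepsilon^{-3}$,
$$\mathbb E z_e=q_e,\qquad \mathbb E z_e^2\le\frac{q_e}{pR}+\frac{q_e^2}{p}\le2\varepsilon^3q_e .$$
Distinct edges $e,f$ at $v$ never lie in the same $M_i$, so $\mathbb E[z_ez_f]=(1-1/R)q_eq_f\le q_eq_f$. Thus $z(v)$ has mean $a_v$ and variance at most $\sum_{e\ni v}\mathbb E z_e^2\le2\varepsilon^3$. By Chebyshev's inequality,
$$\Pr[z(v)>a_v+\varepsilon]\le2\varepsilon. \tag{1}$$

Set $y_e=0$ if

- (i) $z_e>\varepsilon$, or
- (ii) $z(v)-z_e>a_v+\varepsilon$ for an endpoint $v$ of $e$.

Otherwise set $y_e=z_e$. Then $y_e\le\varepsilon$. If some edge at $v$ has $y_e>0$, then neither rule applies to it, so $y(v)\le z(v)\le a_v+2\varepsilon$.

It remains to bound the expected loss at $e$. Rule (i) loses at most $\mathbb E z_e^2/\varepsilon\le2\varepsilon^2q_e\le\varepsilon q_e$.

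For rule (ii), fix an endpoint $v$. Let $T_i\le z(v)$ be the sum defining $z(v)$ with all terms involving $e$ or $M_i$ omitted. Then $T_i$ is independent of the event $\{e\in M_i\cap G\}$. On that event $z(v)-z_e=T_i$, because $M_i$ has no other edge at $v$. By (1), the expected loss caused by $v$ is at most
$$\frac1{pR}\sum_{i=1}^R\Pr[e\in M_i\cap G]\,\Pr[T_i>a_v+\varepsilon]\le2\varepsilon q_e .$$
Rule (i) and the two endpoints together lose at most $5\varepsilon q_e$. ∎

### 2.3 The fractional matching

Obtain $G'$ from $G$ by redrawing the rare edges with fresh randomness, and let $M'=M(G')$. Then $M'$ has the same law as $M(G)$, and $M'\setminus N\subseteq G$. Moreover, $M'$ is independent of $(M_1,\dots,M_R,G\cap N)$, and hence of $Q$ and $y$.

Let $r_v=1$ if $M'$ covers $v$ by a rare edge, an event of probability $a_v$. Let $r_v=1/3$ otherwise. Define
$$
x_e=\begin{cases}
\dfrac23\cdot\mathbf 1[e\in M'\cap Q], & e\notin N,\\[2ex]
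y_e\cdot\min\left\{2,\ \dfrac{r_u}{a_u},\ \dfrac{r_v}{a_v}\right\}, & e=uv\in N.
\end{cases}
$$
In the second case $a_u,a_v\ge q_e>0$. The vector $x$ is nonnegative and supported on $Q\cap G$.

**Expected values.** Every edge satisfies
$$\mathbb E x_e\ge\tfrac23(1-5\varepsilon)q_e. \tag{2}$$
For rare $e$, the two factors of $x_e$ are independent, so (2) follows from Lemmas 1 and 2. If $q_e=0$, there is nothing to prove. If $q_e>\varepsilon^3p$, then $\Pr[e\notin Q]=(1-q_e)^R\le\exp(-\varepsilon^3pR)\le\varepsilon$, so $\mathbb E x_e\ge\frac23(1-\varepsilon)q_e$.

**Vertex constraints.** The non-rare edges contribute at most $1-r_v$ to $x(v)$: they contribute nothing when $r_v=1$, and at most $2/3$ otherwise. The rare edges at $v$, if there are any, contribute at most
$$(a_v+2\varepsilon)\min\{2,\,r_v/a_v\}\le r_v+4\varepsilon .$$
So $x(v)\le1+4\varepsilon$, and the vector $\tilde x=(1-10\varepsilon)x$ satisfies $\tilde x(v)\le1-6\varepsilon$.

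**Odd sets.** Let $S\subseteq V$ have odd size $k$. If $6\varepsilon k\ge1$, the vertex bound gives
$$\sum_{e\subseteq S}\tilde x_e\le\frac{(1-6\varepsilon)k}2\le\frac{k-1}2 .$$
If $6\varepsilon k<1$, note that $S$ contains at most $(k-1)/2$ edges of $M'$, and that $x_e\le2\varepsilon$ for rare $e$. Hence
$$\sum_{e\subseteq S}\tilde x_e\le\frac23\cdot\frac{k-1}2+2\varepsilon\binom k2=\left(\frac23+2\varepsilon k\right)\frac{k-1}2\le\frac{k-1}2 .$$

By Edmonds' theorem, $\tilde x$ is always a convex combination of matchings in $Q\cap G$. With (2), this gives
$$\mathbb E\,\mu(Q\cap G)\ \ge\ \sum_e w_e\,\mathbb E\tilde x_e\ \ge\ \tfrac23(1-10\varepsilon)(1-5\varepsilon)\sum_e w_eq_e\ \ge\ \left(\tfrac23-10\varepsilon\right)\mathbb E\,\mu(G).\qquad∎$$

## 3. Remarks

**The exact parameters of [6].** The formal statements in [6] take
$$R=\frac{2000\ln(1/\eta)\ln(1/(\eta p))}{\eta^4p}.$$
They give ratio $(1-2\eta)(4\sqrt2-5)$ on unweighted graphs and, for small $\eta$, ratio $0.501$ on weighted graphs. For $0<\eta<1/2$, put $\varepsilon=\eta/8$. Then
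$$\frac{\ln(1/\varepsilon)}{\varepsilon^3p}\le\frac{2048\ln(1/\eta)}{\eta^3p}\le R .$$
So with this same $R$, the theorem gives ratio $\frac23-\frac54\eta\ge\frac23(1-2\eta)$ in both cases.

**Other matching rules and unequal probabilities.** Optimality of $M(\cdot)$ was used only to write $\mathbb E\,\mu(G)=\sum_e w_eq_e$. For any rule that selects a matching $M(F)\subseteq F$, the proof gives a random matching in $Q\cap G$ containing each edge $e$ with probability at least $(\frac23-10\varepsilon)q_e$. The proof also applies when edges are realized independently with probabilities $p_e\ge p$: replace $p$ by $p_e$ in the definition of $z_e$.
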